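\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\newcommand{\lw}{\operatorname{lw}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Fundamental forms and lattice width]
{Base loci of higher fundamental forms of toric varieties and lattice width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Ugaglia proved that the $m$-th fundamental form of a toric
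variety has a base point $[v]$ exactly when the defining lattice points
lie on a hypersurface with leading form $v^m$. We study when such a
hypersurface exists. If it does for a $k$-dimensional lattice polytope,
then for any weighting of the lattice points nine tenths of the weight
lies on $60(m+k)+1$ consecutive parallel hyperplanes. If the polytope is
centrally symmetric, its lattice width is $O((m+k)\log k)$, which is
optimal up to the logarithm.

Conversely, a rational linear space lies in the base locus as soon as
$m$ exceeds $\pi$ times its covering radius, and the constant $\pi$ is
optimal. We also show that the second fundamental form can have a
rational base point when the polytope is not Cayley, and even when its
width is linear in $k$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a complex projective variety and let $q\in X$ be a general
point. The tangent cones of the hyperplane sections of multiplicity $m$
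at $q$ make up a linear system on $\pp(T_qX)$, the {\em $m$-th
fundamental form} of $X$. Its base points are the tangent directions
shared by all these sections. We want to know, for a toric variety, at
which order $m$ base points appear and where they lie.

Let $M\simeq\zz^k$ be a lattice with dual $N$, and let $S\subseteq M$ be
a finite set not contained in a hyperplane. The monomials with exponents
in $S$ parametrize a projective toric variety $X(S)$. We write
$B_m\subseteq\pp(N_\cc)$ for the base locus of its $m$-th fundamental
form at the unit $\mathbf 1$ of the torus. For $m\geq2$, Laface and
Ugaglia~\cite[Theorem~1]{LU}, refining a result of Perkinson~\cite{Pe},
proved that $[v]\in B_m$ if and only if the points $p\in S$ satisfy an
equation
\begin{equation}\label{star}\tag{$*$}
 (v\cdot p)^m+g(p)=0,\qquad \deg g<m.
\end{equation}

This criterion does not say for which $m$ and $v$ such an equation
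exists. Suppose that $S=\Delta\cap M$ for a lattice polytope $\Delta$,
and write $X(\Delta)=X(S)$. If $m$ exceeds the lattice width
$\lw(\Delta)$, then a union of $m$ parallel hyperplanes gives an
equation~\eqref{star}. In the other direction, the estimate of Ambro and
Ito~\cite{AI} for Seshadri constants shows that a base point forces
$\lw(\Delta)\leq k(m+k)$. The recent linear flatness theorem of Wang and
Xue~\cite{WX} gives $\lw(\Delta)\leq4mk$ (see Remark~\ref{rem:flat}).
Sharp asymptotic results are due to Ito for surfaces~\cite{It1} and for
generalized permutohedra~\cite{It2}, and the underlying interpolation
problem is studied by Gundlach~\cite{Gu}. Both general bounds involve the
product of $m$ and $k$. Our main result involves their sum. Throughout
the paper we put
\[
 c_k:=5+\tfrac54\log k .
\]

\begin{introthm}\label{main}
Let $\Delta\subseteq M_\rr$ be a full-dimensional lattice polytope, and
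suppose that the $m$-th fundamental form of $X(\Delta)$ at $\mathbf 1$
has a base point, where $m\geq2$. Then the following hold.
\begin{enumerate}
\item For every probability measure $\nu$ on $\Delta$, every
$p_0\in\Delta$ and every $0<\eta<1$, there is a nonzero $n\in N$ such
that
\[
 \nu\bigl\{p\,:\,|n\cdot(p-p_0)|\leq 3(m+k)/\eta\bigr\}\geq1-\eta .
\]
\item Every centrally symmetric convex body $K\subseteq\Delta$ satisfies
\[
 \lw(K)\leq c_k(m+k).
\]
\end{enumerate}
\end{introthm}

So the hypersurface~\eqref{star} can be traded for consecutive parallel
hyperplanes. For any polytope and any weights on its lattice points,
$60(m+k)+1$ of them carry nine tenths of the weight. This is optimal up
to the constant when $m\geq k$ (Example~\ref{ex:cube}). For a centrally
symmetric polytope, at most $c_k(m+k)+1$ of them contain all the lattice
points.

Our second result produces base points, for an arbitrary set $S$. The
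width $\|y\|:=\max_{p,p'\in S}(p-p')\cdot y$ is a norm on $N_\rr$. The
{\em covering radius} of a rational subspace $W\subseteq N_\rr$ is
\[
 \rho(W):=\max_{y\in W}\ \min_{n\in N\cap W}\|y-n\| .
\]

\begin{introthm}\label{cov}
Let $W\subseteq N_\rr$ be a nonzero rational subspace and let
$m>\pi\rho(W)$. Then $\pp(W_\cc)\subseteq B_m$. More precisely, every
member of the $m$-th fundamental form of $X(S)$ has multiplicity at least
$m-\pi\rho(W)$ along $\pp(W_\cc)$. The number $\pi$ cannot be replaced by
a smaller absolute constant, even for lattice polytopes.
\end{introthm}

When $\Delta=-\Delta$ we deduce that base points first appear at order
$\lw(\Delta)$ and fill the whole of $\pp(N_\cc)$ at order $\rho(N_\rr)$,
in both cases up to a factor $O(\log k)$ and an additive term $k$
(Corollary~\ref{cor:ends}). We also confine $B_m$ to an explicit rational
linear space (Corollary~\ref{cor:where}).

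Finally we consider small $m$. In~\cite[Remark~3.6]{LU} it is expected
that, in dimension $k>3$, a base point of the second fundamental form
forces $\Delta$ to be a Cayley polytope, that is $\lw(\Delta)=1$. For
smooth polytopes this follows from a theorem of Lundman~\cite{Lu}. In
general it fails. We call $\Delta$ {\em spanning} if the differences of
its lattice points generate $M$.

\begin{introprop}\label{wide}
There exist spanning lattice polytopes $\Delta$ of dimension $k$ of each
of the following kinds.
\begin{enumerate}
\item For $k\geq4$: $\Delta$ is not Cayley, and the second fundamental
form has a rational base point.
\item For $k\geq78$: $\lw(\Delta)>k/13$, and the second fundamental form
has a rational base point.
\item For $k\geq78$: $\Delta=-\Delta$, $\lw(\Delta)>2k/13$, and the third
fundamental form has a real base point.
\end{enumerate}
\end{introprop}

By part (3) and Example~\ref{ex:cube}, Theorem~\ref{main}(2) is optimal
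up to a factor $O(\log k)$ for all $m\geq3$. The natural common
strengthening of the two parts of Theorem~\ref{main} would be
$\lw(\Delta)\leq C(m+k)$ for every lattice polytope, with $C$ absolute.
We can neither prove nor disprove this.

Section~\ref{pre} fixes the notation and recalls an analytic criterion
for the generation of jets. Theorems~\ref{main} and~\ref{cov} are proved
in Sections~\ref{sec:main} and~\ref{sec:cov}, each of which ends with an
example. Section~\ref{app} contains the two corollaries and the proof of
Proposition~\ref{wide}.

\section{Preliminaries}\label{pre}

We first describe fundamental forms in logarithmic coordinates, then
recall lattice width, and finally turn to plurisubharmonic (psh)
functions.

\subsection{Fundamental forms}
We write the torus as $T=N_\cc/2\pi iN$, and its points as $z=x+iy$ with
$x,y\in N_\rr$. The unit is $z=0$. Let $V(S)$ be the span of the
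characters $e^{p\cdot z}$ with $p\in S$. Since $T$ is \'etale over the
open orbit of $X(S)$, the $m$-th fundamental form is given by the space
$F_m$ of degree $m$ Taylor terms of those $s\in V(S)$ that vanish to
order at least $m$ at $0$. The set $B_m$ is the common zero locus of
$F_m$. In particular $B_m=\pp(N_\cc)$ if $F_m=0$.

\begin{remark}\label{rem:der}
The space $V(S)$ is stable under partial derivatives. Hence $F_m\neq0$ if
and only if some nonzero $s\in V(S)$ vanishes to order at least $m$ at
$0$. Moreover the derivatives of a form in $F_{m+1}$ lie in $F_m$, so
that $B_m\subseteq B_{m+1}$ by Euler's formula.
\end{remark}

\subsection{Lattice width}
A {\em convex body} $K\subseteq M_\rr$ is a compact convex set with
nonempty interior. Its support function and its lattice width are
\[
 h_K(x):=\max_{p\in K}p\cdot x,\qquad
 \lw(K):=\min_{n\in N\setminus\{0\}}\bigl(h_K(n)+h_K(-n)\bigr).
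\]
We say that $K$ is {\em $m$-special} if a nonzero polynomial of degree at
most $m$ vanishes on $K\cap M$. By~\eqref{star}, if the $m$-th
fundamental form of $X(\Delta)$ has a base point, then every convex body
contained in $\Delta$ is $m$-special.

\begin{remark}\label{rem:flat}
By~\cite[Theorem~1.1]{WX}, a convex body of lattice width greater than
$2k$ contains a lattice point. Suppose that $\lw(K)>4mk$ and choose a
prime $m<q\leq2m$. Applying the theorem to the bodies $(K-r)/q$, with
$r\in M$, we see that $K\cap M$ surjects onto $M/qM$. A polynomial of
degree less than $q$ with coprime integer coefficients cannot vanish on
$M/qM$. So $K$ is not $m$-special. We use this only for comparison.
\end{remark}

\subsection{Plurisubharmonic functions}
The next lemma is the form that Demailly's criterion for the generation
of jets~\cite{De2} takes on a torus.

\begin{lemma}\label{lem:psh}
Let $K$ be an $m$-special convex body and let $\gamma>0$. Suppose that
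there is a psh function $\Phi$ on $T$, locally bounded in a punctured
neighbourhood of $0$, such that
\[
 \Phi\leq h_K(x)+O(1)\ \text{ on }T,\qquad
 \Phi\leq\gamma\log|z|+O(1)\ \text{ near }0.
\]
Then $\gamma\leq m+k$.
\end{lemma}

\begin{proof}
We use H\"ormander's theorem in the following
form~\cite[Th\'eor\`eme~5.1]{De1}. Let $\omega$ be a K\"ahler form on a
Stein manifold of dimension $k$, and let $\varphi$ be psh with
$i\partial\bar\partial\varphi\geq\omega$. Then every
$\bar\partial$-closed $(k,1)$-form that is square integrable with weight
$e^{-\varphi}$ is $\bar\partial$ of a $(k,0)$-form that is square
integrable with the same weight.

Suppose that $\theta:=(m+k)/\gamma<1$. Choose affinely independent points
$p_0,\dots,p_k\in K$ and put $g(x)=\log\sum_je^{p_j\cdot x}$. This
function is smooth and strictly psh on $T$, and $g\leq h_K+O(1)$. Set
$\varphi=2\theta\Phi+2(1-\theta)g$ and
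$\omega=2(1-\theta)i\partial\bar\partial g$.

Let $f\neq0$ be a polynomial of degree at most $m$ vanishing on
$K\cap M$, and choose a polynomial $P(z)$ with $(f(\partial)P)(0)\neq0$.
Let $\chi$ be a smooth function, equal to $1$ near $0$ and with small
support. Then $\bar\partial(\chi P)$ is supported on a compact set on
which $\varphi$ is bounded. Trivializing the canonical bundle by
$dz_1\wedge\dots\wedge dz_k$, we obtain a function $u$ with
\[
 \bar\partial u=\bar\partial(\chi P),\qquad
 \int_T|u|^2e^{-\varphi}\,dx\,dy<\infty .
\]
Near $0$ the function $u$ is holomorphic and $|u|^2|z|^{-2(m+k)}$ is
integrable, so $u$ vanishes to order at least $m+1$. Thus $s=\chi P-u$ is
holomorphic on $T$ and has the same $m$-jet as $P$. Moreover
$|s|^2e^{-2h_K}$ is integrable. Writing
$s=\sum_{p\in M}a_pe^{p\cdot z}$, Parseval's identity gives
\[
 \sum_{p\in M}|a_p|^2\int_{N_\rr}e^{2(p\cdot x-h_K(x))}\,dx<\infty .
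\]
If $p\notin K$, the exponent is positive on a nonempty open cone, so
$a_p=0$. Therefore
$(f(\partial)P)(0)=(f(\partial)s)(0)=\sum_{p\in K\cap M}a_pf(p)=0$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

In both parts we start from a function of $x$ alone, and modify it on a
region that embeds in $T$ so as to create a logarithmic pole. This is the
strategy of Lazarsfeld~\cite{La1} for abelian varieties, where the region
is a Euclidean ball. The work lies in choosing the region.

\subsection{Arbitrary convex bodies}
Here the region is the preimage of a Fubini--Study ball in the projective
space of $L^2(\nu)$. We write
$\hat\nu(y)=\int e^{2\pi ip\cdot y}\,d\nu(p)$.

\begin{proposition}\label{prop:fourier}
Let $\nu$ be a probability measure on an $m$-special convex body $K$.
Then for every $\beta>0$
\[
 \sup_{n\in N\setminus\{0\}}|\hat\nu(\beta n)|\geq1-2\beta(m+k).
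\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails. It still fails after mixing $\nu$ with
a small amount of the uniform measure on $K$, so we may assume that $\nu$
has support $K$. Choose $0<\alpha<\alpha'<\pi/4$ such that
\begin{equation}\label{eq:gap}
 \theta:=\sin^2\alpha>\beta(m+k),\qquad
 |\hat\nu(\beta n)|\leq\cos2\alpha'\ \text{ for all }n\in N\setminus\{0\}.
\end{equation}
For $z\in N_\cc$ let $\xi_z\in L^2(\nu)$ be the function
$p\mapsto e^{\beta p\cdot z}$, and put
\[
 A=\int|\xi_z|^2d\nu,\qquad B=\int\xi_z\,d\nu,\qquad
 D=\int|\xi_z-B|^2d\nu=A-|B|^2 .
\]
The functions $\log|B|^2$ and $\log D$ are psh on $N_\cc$, being
logarithms of squared norms of holomorphic maps to Hilbert spaces. We
have $D>0$ for $z\neq0$, and $D=O(|z|^2)$ near $0$. The function $A$
depends only on $x$, and $\log A\leq2\beta h_K(x)$. Define
\[
 \Psi=\max_{\theta\leq\tau\leq1}
 \Bigl(\tau\log\frac D\tau+(1-\tau)\log\frac{|B|^2}{1-\tau}\Bigr),
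\]
where the second term is $0$ for $\tau=1$. For $z\neq0$ the expression in
brackets is concave in $\tau\in(0,1]$, and it attains its maximum
$\log A$ at $\tau=D/A$. Hence $\Psi\leq\log A$, with equality outside the
open set
\[
 U=\{z\in N_\cc\,:\,D<\theta A\},
\]
while on $U$ the maximum defining $\Psi$ is attained at $\tau=\theta$. It
follows that $\Psi$ is finite and continuous away from $0$, and that
$\Psi\leq2\theta\log|z|+O(1)$ near $0$. As an upper semicontinuous
supremum of psh functions, $\Psi$ is psh.

We claim that every $z_0\in N_\cc$ has a neighbourhood meeting at most
one translate of $U$ by $2\pi iN$. Let $\angle$ be the angle between
complex lines of $L^2(\nu)$, given on unit vectors by
$\cos\angle(\xi,\xi')=|\langle\xi,\xi'\rangle|$. It satisfies the
triangle inequality. Since $D/A=\sin^2\angle(\xi_z,1)$, and
multiplication by $\xi_{2\pi in}$ is unitary, we have
\[
 z\in U+2\pi in\iff\angle(\xi_z,\xi_{2\pi in})<\alpha .
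\]
Consider the neighbourhood
$\{z:\angle(\xi_z,\xi_{z_0})<\alpha'-\alpha\}$ of $z_0$. If it meets both
$U+2\pi in$ and $U+2\pi in'$, then
$\angle(\xi_{2\pi in},\xi_{2\pi in'})<2\alpha'$. This means that
$|\hat\nu(\beta(n-n'))|>\cos2\alpha'$, so $n=n'$ by~\eqref{eq:gap}. The
claim is proved.

By the claim, the periodic function
\[
 \Phi(z)=\frac1{2\beta}\min_{n\in N}\Psi(z-2\pi in)
\]
agrees locally with a single translate of $\Psi/2\beta$. So it is psh on
$T$. It satisfies the hypotheses of Lemma~\ref{lem:psh} with
$\gamma=\theta/\beta>m+k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Put $R=3(m+k)/\eta$ and $\beta=2/(\pi R)$. Let $\nu'$ be the law of
$p_0+\tau(p-p_0)$, where $p$ has law $\nu$ and $\tau$ is independent and
uniform in $[0,1]$. By convexity $\nu'$ is supported on $\Delta$.
Integrating first in $\tau$, we get
\[
 |\hat\nu'(\beta n)|
 \leq\int\min\Bigl\{1,\frac1{\pi\beta|n\cdot(p-p_0)|}\Bigr\}\,d\nu(p)
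 \leq1-\frac12\,\nu\{p:|n\cdot(p-p_0)|>R\}.
\]
If the statement were false, the right hand side would be less than
$1-\eta/2$ for all nonzero $n\in N$. Since $\Delta$ is $m$-special,
Proposition~\ref{prop:fourier} would give
$\eta\leq4\beta(m+k)=8\eta/(3\pi)$, which is absurd.
\end{proof}

\subsection{Centrally symmetric bodies}
Now the region is a tube. The pole comes from the conformal map of a
strip onto the disc, as in Nazarov's proof of the Bourgain--Milman
inequality~\cite{Na}. The resulting function decays exponentially in $y$.
So it can be cut off at distance $O(\log k)$ by a Euclidean quadratic
form, although that form may differ from the norm by a power of $k$.

\begin{proposition}\label{prop:sym}
If $K$ is an $m$-special centrally symmetric convex body, then
$\lw(K)\leq c_k(m+k)$.
\end{proposition}

\begin{proof}
Let $o$ be the centre of $K$ and let $h=h_{K-o}$, which is a norm on
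$N_\rr$. By John's theorem there is a Euclidean norm with
$|x|\leq h(x)\leq\sqrt k\,|x|$. On the tube $\Omega=\{z:h(x)<1\}$
consider
\[
 G(z)=\max_{p\in K-o}\log\Bigl|\tan\Bigl(\frac\pi4\,p\cdot z\Bigr)\Bigr| .
\]
This function is psh, it is finite and continuous away from $0$, and
$G\leq\log|z|+O(1)$ near $0$. For real $a,b$ with $|a|<\pi/4$, the number
\[
 |\tan(a+ib)|^2=\frac{\sin^2a+\sinh^2b}{\cos^2a+\sinh^2b}
\]
is less than $1$ and at least $\max\{\tan^2a,\tanh^2b\}$. Hence on
$\Omega$
\begin{equation}\label{eq:G}
 G<0,\qquad G\geq\log\tan\frac{\pi h(x)}4,\qquad
 G\geq\log\tanh\frac{\pi h(y)}4 .
\end{equation}

We first cut off $G$ in the variable $y$. Put $R=\frac2\pi\log(10k)$, and
let $d(y)$ be the Euclidean distance from $y$ to the ball $\{h\leq R\}$.
The continuous function
\[
 |x|^2-d(y)^2=\max_{h(y_0)\leq R}\bigl(|x|^2-|y-y_0|^2\bigr)
\]
is a maximum of pluriharmonic functions. Therefore
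\[
 u=G+\frac14\Bigl(|x|^2-d(y)^2+\frac1k\Bigr)
\]
is psh on $\Omega$. If $h(y)=R$, then $d(y)=0$ and~\eqref{eq:G} gives
\[
 G\geq-\log\Bigl(1+\frac2{10k-1}\Bigr)>-\frac1{4k},
\]
so $u>|x|^2/4$. If $h(y)\geq R+1$, then $d(y)\geq1/\sqrt k$, so
$u<|x|^2/4$. It follows that
\[
 u_1=\begin{cases}
 u&\text{if }h(y)\leq R,\\
 \max\{u,|x|^2/4\}&\text{if }h(y)\geq R
 \end{cases}
\]
is psh on $\Omega$ and equals $|x|^2/4$ for $h(y)\geq R+1$. Also
$G\leq u_1\leq1/2$ on $\Omega$.

Next we extend $u_1$ in the variable $x$, using the convex function
$\ell(x)=3h(x)-12/5$. If $h(x)=1/2$, then
$u_1\geq\log\tan(\pi/8)>-9/10=\ell$. If $29/30\leq h(x)<1$, then
$\ell\geq1/2\geq u_1$. Hence
\[
 u_2=\begin{cases}
 u_1&\text{if }h(x)\leq1/2,\\
 \max\{u_1,\ell\}&\text{if }1/2\leq h(x)<1,\\
 \ell&\text{if }h(x)\geq1
 \end{cases}
\]
is psh on $N_\cc$. It is locally bounded away from $0$. It satisfies
$u_2\leq3h(x)+1/2$ everywhere, and $u_2\leq\log|z|+O(1)$ near $0$. On the
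set $\{h(y)\geq R+1\}$ it is a function of $x$ alone.

Finally let $0<\gamma<\pi\lw(K)/(6R+6)$, and set
\[
 \Psi(z)=\gamma\,u_2\Bigl(\frac z{3\gamma}\Bigr)+o\cdot x .
\]
Then $\Psi\leq h_K(x)+\gamma/2$, and outside the closed tube
$Z=\{h(y)\leq3\gamma(R+1)\}$ the function $\Psi$ equals a psh function
$\Psi_0(x)$. For nonzero $n\in N$ we have
$h(2\pi n)\geq\pi\lw(K)>6\gamma(R+1)$. So the translates $Z+2\pi in$ are
disjoint, and they form a locally finite family. Define $\Phi$ to be
$\Psi(z-2\pi in)$ on $Z+2\pi in$ and $\Psi_0(x)$ elsewhere. This is a psh
function on $T$, and Lemma~\ref{lem:psh} gives $\gamma\leq m+k$. We
conclude that
\[
 \frac{\lw(K)}{m+k}\leq\frac6\pi(R+1)
 =\frac{12}{\pi^2}\log(10k)+\frac6\pi\leq c_k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The body $K$ is $m$-special, so Proposition~\ref{prop:sym} applies.
\end{proof}

\begin{remark}
We only used that $\Delta$ is $m$-special. By~\cite{Pe},
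Theorem~\ref{main} therefore holds whenever the $m$-th fundamental form
is not the complete linear system. The case $m=0$ of
Proposition~\ref{prop:sym} is Banaszczyk's flatness bound $O(k\log k)$
for symmetric bodies~\cite{Ba}.
\end{remark}

\begin{example}\label{ex:cube}
The cube $\Delta=[0,m-1]^k$ is centrally symmetric and has width $m-1$,
so its $m$-th fundamental form has a base point. A hyperplane contains at
most a fraction $1/m$ of its lattice points. Hence $(1-\eta)m$
hyperplanes are needed to cover a fraction $1-\eta$ of them, and linear
growth in $m$ is necessary in both parts of Theorem~\ref{main}.
\end{example}

\section{Proof of Theorem~\ref{cov}}\label{sec:cov}

We restrict a section to the line joining the unit to a point of the
compact torus where the section is largest. There we apply the following
estimate of Bernstein type.

\begin{lemma}\label{lem:type}
Let $\varphi\neq0$ be a finite linear combination of functions
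$e^{i\lambda\tau}$ with $\lambda\in[-\sigma,\sigma]$. Suppose that
$\varphi$ vanishes to order at least $m$ at $\tau=0$, and that
$|\varphi(1)|=\sup_\rr|\varphi|$. Then $m\leq\sigma$.
\end{lemma}

\begin{proof}
We may assume that $|\varphi(1)|=1$. By the Phragm\'en--Lindel\"of
principle $|\varphi(\tau)|\leq e^{\sigma|\operatorname{Im}\tau|}$ on
$\cc$. For $|\zeta|<1$ we have
\[
 \Bigl|\operatorname{Im}\frac{2\zeta}{1+\zeta^2}\Bigr|
 =\frac{2(1-|\zeta|^2)\,|\operatorname{Im}\zeta|}{|1+\zeta^2|^2}
 \leq\frac{1-|\zeta|^4}{|1+\zeta^2|^2}
 =\operatorname{Re}\frac{1-\zeta^2}{1+\zeta^2}.
\]
Fix $t>0$ and put $a=\cosh t$. The function
\[
 \psi(\zeta)=\varphi\Bigl(\frac{2a\zeta}{1+\zeta^2}\Bigr)
 \exp\Bigl(-\sigma a\,\frac{1-\zeta^2}{1+\zeta^2}\Bigr)
\]
is then holomorphic and bounded by $1$ on the unit disc. By the Schwarz
lemma $|\psi(\zeta)|\leq|\zeta|^m$. At $\zeta=e^{-t}$ this reads
$e^{-\sigma\sinh t}\leq e^{-mt}$, and we let $t$ tend to $0$.
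\end{proof}

\begin{proof}[Proof of Theorem~\ref{cov}]
We first show that any $s\in V(S)$ vanishing at $0$ to order at least
$j>\pi\rho(W)$ vanishes on $W_\cc$. Suppose not. Then the function
$y\mapsto|s(2\pi iy)|$ on $W$ is not identically zero. It is periodic
under $N\cap W$, so it attains its maximum at some $y_0$ with
$\|y_0\|\leq\rho(W)$. The numbers $p\cdot y_0$, for $p\in S$, lie in an
interval of length $\|y_0\|$, with midpoint $c$ say. The function
\[
 \varphi(\tau)=e^{-2\pi ic\tau}s(2\pi i\tau y_0)
\]
satisfies the hypotheses of Lemma~\ref{lem:type} with
$\sigma=\pi\|y_0\|$. Hence $j\leq\pi\rho(W)$, a contradiction.

Now let $s\in V(S)$ vanish to order at least $m$ at $0$. By the above,
its derivatives of order less than $m-\pi\rho(W)$ vanish on $W_\cc$.
Since $W_\cc$ is a linear space, the same is true for each homogeneous
Taylor term of $s$. This proves the assertions on the base locus.

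It remains to see that $\pi$ is optimal. Let $\omega_k$ be the volume of
the Euclidean unit ball. By Rogers~\cite{Ro}, there are lattices
$N\subseteq\rr^k$ of covolume $1$ whose Euclidean covering radius $r_k$
satisfies $\omega_kr_k^k=e^{o(k)}$. Let $M$ be the dual lattice, and let
$S$ be the set of its points of norm at most $R$. This is the set of all
lattice points of the polytope $\conv S$. We have $\|y\|\leq2R|y|$, so
$\rho(N_\rr)\leq2Rr_k$. By Remark~\ref{rem:der}, $B_m\neq\pp(N_\cc)$
whenever $\binom{m-1+k}k<|S|$. For fixed $k$ and $R\to\infty$, the
largest such $m$ is asymptotic to $(k!\,\omega_k)^{1/k}R$. For this $m$
we get
\[
 \liminf_{R\to\infty}\frac m{\rho(N_\rr)}
 \geq\frac{(k!\,\omega_k)^{1/k}}{2r_k}
 =\frac{1+o(1)}2\,(k!\,\omega_k^2)^{1/k}.
\]
Since $\omega_k^2=\pi^k/\Gamma(k/2+1)^2$, the right hand side tends to
$\pi$ as $k\to\infty$.
\end{proof}

\begin{example}
Let $S$ be the set of points of $\zz^k$ of Euclidean norm at most
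$R\geq1$, and let $v\in\cc^k$ have exactly $d$ nonzero coordinates, say
the first $d$. The corresponding coordinate subspace has covering radius
at most $R\sqrt d$. So $[v]\in B_m$ for $m>\pi R\sqrt d$, whether or not
$v$ is rational. This is the right order. Indeed, with
$a=\lfloor R/\sqrt d\rfloor$, the function
$\prod_{j\leq d}(\cosh z_j-1)^a$ lies in $V(S)$ and its leading form does
not vanish at $v$. Hence $[v]\notin B_m$ for $m\leq2ad$.
\end{example}

\section{Applications}\label{app}

We first combine the two theorems for polytopes that are symmetric about
the origin, and then we construct the polytopes of
Proposition~\ref{wide}.

\subsection{Symmetric polytopes}
Besides our results, the first corollary uses two known inequalities.
Volumes are normalized so that the relevant lattice has covolume $1$. By
Kuperberg~\cite{Ku}, a $d$-dimensional convex body $K=-K$ and its polar
satisfy $\vol(K)\vol(K^\circ)\geq\pi^d/d!$. The subspace flatness theorem
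says that, if $Q$ is the unit ball of a norm on $N_\rr$, the covering
radius of $N$ in that norm is at most
\begin{equation}\label{eq:KL}
 \kappa_k\max_W\,\vol(Q/W)^{-1/\operatorname{codim}W}.
\end{equation}
Here $W$ runs over the proper rational subspaces, and $Q/W$ is the image
of $Q$ in $N_\rr/W$. Reis and Rothvoss~\cite{RR} proved this with
$\kappa_k=O(\log^3 2k)$, and Wang and Xue~\cite{WX} with
$\kappa_k=e\log k+O(1)$.

\begin{corollary}\label{cor:ends}
Let $\Delta=-\Delta$ be a full-dimensional lattice polytope and put
$\rho=\rho(N_\rr)$. Let $m_0$ be the least $m$ with $B_m\neq\emptyset$,
and let $m_1$ be the least $m$ with $B_m=\pp(N_\cc)$. Then
\[
 \frac{\lw(\Delta)}{c_k}-k\leq m_0\leq\lw(\Delta)+1,\qquad
 \frac{\pi\rho}{4\kappa_k}-k\leq m_1\leq\pi\rho+1 .
\]
\end{corollary}

\begin{proof}
The bounds for $m_0$ follow from Theorem~\ref{main}(2) and
from~\eqref{star}. The upper bound for $m_1$ follows from
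Theorem~\ref{cov}.

For the remaining bound let $W$ be a rational subspace of codimension
$d\geq1$, and put $K=\Delta\cap W^\perp$. The elements of $V(K\cap M)$
are functions of $d$ variables. By Remark~\ref{rem:der}, no nonzero one
vanishes to order at least $m_1$ at $0$. Hence
\[
 |K\cap M|\leq\binom{m_1-1+d}d\leq\frac{(m_1+k)^d}{d!}.
\]
By averaging, some translate of $K/2$ inside $W^\perp$ contains at least
$2^{-d}\vol K$ lattice points, and their differences lie in $K$. So
$\vol(2K)\leq4^d(m_1+k)^d/d!$. The unit ball of $\|\cdot\|$ is
$Q=(2\Delta)^\circ$, and $Q/W=(2K)^\circ$. Kuperberg's inequality now
gives $\vol(Q/W)^{-1/d}\leq4(m_1+k)/\pi$, and we conclude
by~\eqref{eq:KL}.
\end{proof}

\begin{corollary}\label{cor:where}
Let $\Delta=-\Delta$ be a full-dimensional lattice polytope, let
$m\geq2$, and put $t=c_k(m+k)$. Start from $W_0=0$. As long as there is
some $n_j\in N\setminus W_{j-1}$ at $\|\cdot\|$-distance at most $t$ from
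$W_{j-1}$, set $W_j=W_{j-1}+\rr n_j$. Let $W$ be the last subspace
obtained. Then
\[
 B_m\subseteq\pp(W_\cc)\subseteq B_{m'}
 \qquad\text{for all }m'>\tfrac\pi2\,t\dim W .
\]
\end{corollary}

\begin{proof}
Suppose that $[v]\in B_m$ and $v\notin W_\cc$. Then the
polynomial~\eqref{star} does not vanish identically on $W^\perp$. So
$K=\Delta\cap W^\perp$ is $m$-special for the lattice $M\cap W^\perp$,
whose dual is $N/(N\cap W)$. By the Hahn--Banach theorem, the width of
$K$ in a direction $n\in N\setminus W$ is the distance from $n$ to $W$.
Hence $\lw(K)>t$, contradicting Proposition~\ref{prop:sym}.

After subtracting an integer multiple of $n_j$, any point of $W_j$ is
within distance $t/2$ of $W_{j-1}$. By induction
$\rho(W)\leq\frac12t\dim W$, and Theorem~\ref{cov} gives the second
inclusion.
\end{proof}

\begin{remark}
Let $H$ be the ample divisor on the normal toric variety of a centrally
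symmetric lattice polytope $\Delta$. By Proposition~\ref{prop:sym}, $rH$
generates $m$-jets at $\mathbf 1$ when $r\lw(\Delta)>c_k(m+k)$. The
Seshadri constant is the limit of the order of jets generated by $rH$,
divided by $r$~\cite[Theorem~5.1.17]{La2}. Hence
$\varepsilon(H;\mathbf 1)\geq\lw(\Delta)/c_k$, to be compared with the
bound $\lw(\Delta)/k$ of~\cite{AI}.
\end{remark}

\subsection{Fundamental forms of low order}
For the question raised in~\cite[Remark~3.6]{LU} the base point should be
taken real, as it implicitly is there. Indeed, for $k\geq2$ the simplex
$\conv(e_1,\dots,e_k,-\sum e_j)$ is not Cayley, and its second
fundamental form is the single quadric $\sum z_j^2+(\sum z_j)^2$, which
has complex zeros. In the examples below the base points are real. As
in~\cite{LU}, the variety $X(\Delta)$ is not required to be normal. The
wide examples rest on a counting argument in the style of
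Kantor~\cite{Ka}.

\begin{lemma}\label{lem:random}
For $k\geq78$ there is a lattice $M\supseteq\zz^k$, in which $\zz^k$ has
prime index, such that:
\begin{enumerate}
\item $\conv(\pm e_1,\dots,\pm e_k)$ contains no point of
$M\setminus\zz^k$;
\item every nonzero $n$ in the dual lattice $N\subseteq\zz^k$ has a
coordinate of absolute value greater than $k/13$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $q$ with $k!/2^{k+4}\leq q\leq k!/2^{k+3}$, and note that
$q\geq k^2$. Let $a\in\zz^k$ represent a uniformly random nonzero class
modulo $q$, and put $M=\zz^k+\zz\,a/q$. If $b\in\zz^k$ is nonzero modulo
$q$, then $b/q\in M$ with probability at most $q^{1-k}$, and $b\in N$
with probability at most $1/q$. So (1) fails with probability at most
\[
 2^k\binom{q+k}kq^{1-k}
 \leq\frac{2^kq}{k!}\Bigl(1+\frac kq\Bigr)^k\leq\frac e8 .
\]
Since $2k/13+1\leq k/6$, property (2) fails with probability at most
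$(k/6)^k/q\leq16(e/3)^k<1/2$. Hence some choice of $a$ has both
properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wide}]
We prove (1). Let $p=(-1,3,4,6)\in\zz^4$ and
$\Delta=\conv(0,e_1,\dots,e_4,p)$. The barycentric coordinates of $p$
with respect to the standard simplex are $(-11,-1,3,4,6)$. A point of
$\Delta$ has the form $tp+(1-t)p'$, with $p'$ in that simplex. If it is a
lattice point, its barycentric coordinates are integers with sum $1$. For
$0<t<1$ this forces
\[
 \lceil3t\rceil+\lceil4t\rceil+\lceil6t\rceil\leq\lfloor11t\rfloor+1 .
\]
Cut $(0,1)$ at $\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56$,
assigning each of these points to the interval on its left. On the eight
intervals the left hand side equals $3,4,5,7,9,11,12,13$, while the right
hand side is at most $2,3,4,6,8,9,10,11$. So the six given points are the
only lattice points of $\Delta$.

They satisfy $(x_2-x_4)^2=x_2+x_4$, hence $[0:1:0:-1]\in B_2$
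by~\eqref{star}. Their affine relation has coefficients
$1,1,11,-3,-4,-6$. If $\Delta$ were Cayley, a nonconstant affine function
would take only the values $0$ and $1$ on them, and a proper nonempty
subsum of these coefficients would vanish. There is no such subsum. For
$k>4$ we take $\Delta\times[0,2]^{k-4}$.

We prove (2). Let $M$ be as in Lemma~\ref{lem:random}, put $e_0=0$, and
let $P=\conv(e_0,\dots,e_k)$. Then $\lw(P)>k/13$. Let $\Sigma$ be the
finite set of points of $M$ whose barycentric coordinates all lie in
$(-1,1)$. It is disjoint from $\zz^k$, and hence from $P$. It is
nonempty: take the fractional parts of the barycentric coordinates of a
point of $M\setminus\zz^k$, and subtract $1$ from enough of the nonzero
ones to make the sum equal to $1$.

Choose $p\in\Sigma$ so that $\Delta=\conv(P,p)$ is minimal under
inclusion. Any lattice point $p'$ of $\Delta$ other than the $e_j$ lies
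in $\Sigma$, so $\conv(P,p')=\Delta$. Since $p$ is a vertex of $\Delta$,
we get $p'=p$. Thus $\Delta\cap M=\{e_0,\dots,e_k,p\}$, and $\Delta$ is
spanning because $\zz^k$ has prime index. If $\lambda_0,\dots,\lambda_k$
are the barycentric coordinates of $p$, then $F_2$ is spanned by the
rational quadratic form
\[
 \sum_{j=0}^k\lambda_j(e_j\cdot z)^2-(p\cdot z)^2 .
\]
At the linear part of the $j$-th barycentric coordinate it takes the
value $\lambda_j(1-\lambda_j)$, which has the sign of $\lambda_j$. Both
signs occur, since $p\notin P$. By Meyer's theorem an indefinite rational
form in at least five variables has a nontrivial rational zero, and this
is the required base point.

We prove (3). Keep the same lattice $M$, and choose
$p\in(M\setminus\zz^k)\cap(-1,1)^k$ so that
$\Delta=\conv(\pm e_1,\dots,\pm e_k,\pm p)$ is minimal under inclusion.
Every point of $\Delta$ other than the $\pm e_j$ lies in $(-1,1)^k$, and
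$\pm p$ are vertices by Lemma~\ref{lem:random}(1). As before, minimality
gives $\Delta\cap M=\{0,\pm e_1,\dots,\pm e_k,\pm p\}$. So $\Delta$ is
spanning, and $\lw(\Delta)>2k/13$. The space $F_3$ comes from the odd
functions in $V(\Delta\cap M)$ with no linear term. These are the
multiples of $\sinh(p\cdot z)-\sum p_j\sinh z_j$. Hence $F_3$ is spanned
by the real cubic $(p\cdot z)^3-\sum p_jz_j^3$, which has a nontrivial
real zero.
\end{proof}

\end{document}
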